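\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{times,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{de}[Theorem]{Definition}
\newtheorem{re}[Theorem]{Remark}
\newenvironment{Definition}{\begin{de}\upshape}{\end{de}}
\newenvironment{Remark}{\begin{re}\upshape}{\end{re}}
\newcommand{\proof}{\medskip\noindent\textit{Proof: }}
\newcommand{\proofend}{\unskip\nobreak\hfill$\Box$\par\medskip}

\newcommand{\FO}{\textup{FO}}
\newcommand{\MC}{\textit{MC}}
\newcommand{\STR}{\textit{STR}}
\newcommand{\WR}{\textup{WReach}}
\newcommand{\Hub}{\textup{Hub}}
\newcommand{\at}{\textup{at}}
\newcommand{\tp}{\textup{tp}}
\newcommand{\ltp}{\textup{ltp}}
\newcommand{\Low}{\textup{Low}}
\newcommand{\ctr}{\textup{ctr}}

\begin{document}
\title{\large\bfseries First-Order Model Checking, Nowhere Dense Classes, and Logarithmic Space}
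\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that first-order model checking on every effectively nowhere dense
class of structures can be done in parameterized logarithmic space. That is,
a sentence $\varphi$ can be evaluated on a structure of size $n$ in space
$f(\|\varphi\|)+c\cdot\log n$, where $f$ is computable and $c$ is an absolute
constant. To our knowledge, such a bound was not known even for planar graphs.
It strengthens the fixed-parameter tractability of the problem, and it extends
the known parallel algorithm from classes of bounded expansion to nowhere
dense classes. Among classes closed under subgraphs, and effectiveness aside,
the result cannot be extended unless $\textup{FPT}=\textup{AW}[*]$.

The proof uses color coding to obtain an order with small weak coloring
numbers without computing one greedily. The order lets us store the stack of a
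recursive computation of types as a single vertex and some short pointers.
\end{abstract}

\section{Introduction}
Algorithmic meta-theorems explain why whole families of problems are easy on
sparse inputs. Most of them measure time. To see what changes when we measure
space, take a first-order sentence with $k$ variables and a graph with $n$
vertices. The obvious evaluation algorithm stores one vertex per variable. It
needs only about $k\log n$ bits, but it may run for $n^k$ steps. The
fixed-parameter algorithms for sparse graphs are much faster, but they fill
tables with an entry for every vertex. An algorithm working in space
$f(k)+c\log n$ has both advantages, because it halts after
$2^{O(f(k))}\cdot n^{O(c)}$ steps. However, it can hold only a fixed number of
vertices at a time, no matter how many variables the sentence has. The problems
that have such algorithms form the class para-L \cite{ccdf97,fg03}.

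For a class $D$ of graphs, we consider the following problem.
\begin{center}
\fbox{\fbox{$\MC(\FO)|_{\STR[D]}$}\hspace{5mm}
\begin{tabular}[t]{rp{7.5cm}}
\textit{Input:}&A structure $\mathcal A$ whose Gaifman graph is in $D$.\\
\textit{Parameter:}&A first-order sentence $\varphi$.\\
\textit{Question:}&Is $\varphi$ true in $\mathcal A$?
\end{tabular}}
\end{center}
Its time complexity is well understood. Flum and Grohe \cite{fg01} proved it
fixed-parameter tractable if $D$ excludes a minor. This was extended to classes
of bounded expansion \cite{dkt13}, to nowhere dense classes \cite{gks17}, and,
for graphs, very recently to monadically dependent classes \cite{dmt26}.

Much less is known about space. The problem is in para-L on graphs of bounded
degree \cite{fg03} and of bounded tree-depth \cite{cf18}, and Courcelle's
theorem for bounded tree-width has a logarithmic space version \cite{ejt10}.
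The closest earlier result is due to Pilipczuk, Siebertz, and Toru\'nczyk
\cite{pst18}. For classes of effectively bounded expansion they place the
problem in the circuit class para-AC$^1$, which contains para-L. This leaves
two questions open. Does logarithmic space suffice? And does either bound hold
for nowhere dense classes?

\medskip
We answer both questions by showing that $\MC(\FO)|_{\STR[D]}$ is in para-L for
every effectively nowhere dense class $D$. Our approach is the one taken by
Flum and Grohe in \cite{fg01}. They compute types along a decomposition, they
remove a few vertices at a time and record their effect by unary relations, and
they use color coding \cite{ayz95} to replace an unknown witness by a small
family of candidates prepared in advance. In their work, color coding
eliminates inequalities from a formula. We use it to construct the
decomposition and to store our position in it.

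After the preliminaries, we show in Section~\ref{sec:col} that a pseudorandom
coloring of a nowhere dense graph with $n^\varepsilon$ colors has no long path
in any few color classes. Colorings of this kind are usually derived from a
good vertex order. Ours has a description of $O(\log n)$ bits, and the order
occurs only in its analysis.

In Section~\ref{sec:ord} we reverse the usual direction and derive an order
from the coloring. Its weak coloring number is at most $n^\varepsilon$, and two
vertices can be compared in space $O(\log n)$, with a constant that depends
neither on the radius nor on $\varepsilon$. The order yields a compact
representation of certain stacks of vertices.

Section~\ref{sec:types} contains the logic we need. It is a variant of the
rank-preserving locality theorems of \cite{gks17,dms23,dt25}, arranged so that
the non-local information can be gathered with very little memory.

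The main theorem is proved in Section~\ref{sec:main}. The recursion follows the
splitter game of Grohe, Kreutzer, and Siebertz \cite{gks17}. The new features
are that each of its positions can be decoded without recursion, and that types
are never stored in tables, but passed on as a stream.

\section{Preliminaries}

\subsection{Logic and graphs}
Structures are finite and relational. The \emph{Gaifman graph} of a structure
joins two distinct elements if they occur together in a tuple of some relation.
$\STR[D]$ is the class of structures whose Gaifman graph is in $D$. A
\emph{colored graph} is a graph with additional unary relations, its colors. We
write $G[U]$ for an induced subgraph, $d^G$ for the distance in $G$, and
$B^G_r(v)$ for the set of vertices at distance at most $r$ from $v$. The length
of a path is its number of edges. Logarithms are to base $2$.

\subsection{Coding issues}
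We use Turing machines with a read-only input tape. A structure $\mathcal A$ is
given by listing its elements and its tuples, and $\|\mathcal A\|$ is the length
of this list. The vertices of an input graph are the numbers in
$[n]:=\{1,\ldots,n\}$. Membership of the input in $\STR[D]$ is assumed and not
tested.

\emph{The $O$-notation only hides absolute constants.} We say that $n$ is
\emph{large} if it exceeds a suitable computable function of the parameters at
hand. This function may depend on $D$. Thus for large $n$ we may assume
$g\cdot\log\log n\le\log n$ whenever $g$ is computable from the parameters. A
procedure works \emph{in logarithmic space} if it uses space $O(\log n)$ for all
large $n$. Inputs that are not large will be handled by brute force.

A procedure may access its input through another procedure, in which case their
space requirements add up. Hence we may nest logarithmic space procedures to an
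absolutely bounded depth, but not to a depth that grows with the parameters.

Reingold \cite{rei08} proved that connectivity in undirected graphs can be
decided in space $O(\log n)$. It follows that in the same space we can output a
path between two connected vertices \cite{nt95}. Indeed, the edges whose ends
are not connected by lexicographically smaller edges form a spanning forest, and
the path in this forest can be traced by further connectivity tests.

\subsection{Nowhere dense classes}
A class $D$ of graphs is \emph{nowhere dense} if for every $r$ there is a
$t(r)$ such that no graph in $D$ has a subgraph obtained from the complete graph
$K_{t(r)}$ by replacing the edges with internally disjoint paths of length at
most $r$. It is \emph{effectively} nowhere dense if $t$ can be chosen
computable. Every class with an excluded minor is effectively nowhere dense.

Given a linear order $\prec$ of the vertices of $G$, we call $u$ \emph{higher}
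than $v$ if $v\prec u$. By $\WR_r(v)$ we denote the set of all $u$ such that $u$
is the highest vertex on some path of length at most $r$ from $v$ to $u$.

\begin{Theorem}[Ne\v set\v ril and Ossona de Mendez \cite{no11}]\label{thm:nd}
Let $D$ be nowhere dense.
\begin{enumerate}
\item For all $r,s\ge1$ there is an $n_0$ such that every $G\in D$ with
$n\ge n_0$ vertices has an order with $|\WR_r(v)|\le n^{1/s}$ for all $v$.
\item For every $r$ there is an $s$, and for all $r,m$ there is an $\ell$, with
the following property. If $G\in D$ and $X$ is a set of $\ell$ vertices, then
there is a set $S$ of at most $s$ vertices such that $X\setminus S$ contains $m$
vertices of pairwise distance greater than $r$ in $G-S$.
\end{enumerate}
\end{Theorem}

If $D$ is effectively nowhere dense, then $n_0$ in (1) and $s,\ell$ in (2) are
computable \cite{gks17,pst18b}. \emph{From now on, $D$ is an effectively nowhere
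dense class.}

\subsection{Hashing}
A \emph{$k$-modulus} is one of the first $k^2\lceil\log n\rceil$ primes. It has
$O(\log(k\log n))$ bits. A \emph{$k$-filter} is a set
$\{v\in[n]\mid (v\bmod p)\in R\}$, where $p$ is a $k$-modulus and $R$ is a set
of at most $k$ residues. It can be described by $O(k\log(k\log n))$ bits. The
following is the standard hashing argument behind color coding.

\begin{Lemma}\label{lem:hash}
Let $X\subseteq[n]$ and $|X|\le k$. Then the elements of $X$ are pairwise
distinct modulo some $k$-modulus. Consequently, every subset of $X$ is the
intersection of $X$ with a $k$-filter.
\end{Lemma}

\proof
The product of the positive differences of elements of $X$ is less than
$n^{k^2}$, so it has fewer than $k^2\log n$ prime divisors.
\proofend

We also need a source of nearly independent bits.

\begin{Theorem}[Alon, Goldreich, H\aa stad, and Peralta \cite{aghp92}]\label{thm:aghp}
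Choose $\alpha,\beta$ independently and uniformly from the field with $2^m$
elements. For $0\le i<M$, let $x_i$ be the inner product modulo $2$ of the
coordinate vectors of $\alpha^i$ and $\beta$. Then any $j$ of these bits take
any prescribed values with probability at most $2^{-j}+M2^{-m}$.
\end{Theorem}

Given $\alpha,\beta,i$, the bit $x_i$ can be computed in space $O(m+\log M)$. An
irreducible polynomial defining the field is found by exhaustive search.

\section{Colorings without long paths}\label{sec:col}
It is known that color coding and Reingold's theorem can be combined to detect
long paths in parameterized logarithmic space (see \cite{cm15}). We need a
version that also finds a canonical longest path.

\begin{Lemma}\label{lem:long}
Let $L\ge1$ be a parameter. Given a graph $H$ with vertices in $[n]$ and a
vertex $v$, we can decide in logarithmic space whether the component of $v$
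contains a path with $L$ vertices. If it does not, we can output a longest path
$\lambda(H,v)$ of this component, and this path is the same for all vertices $v$
of the component.
\end{Lemma}

\proof
Let $1\le m\le L$. For an $L$-modulus $p$ and distinct residues
$a_1,\ldots,a_m$, let the $i$th \emph{layer} consist of the vertices of the
component that are congruent to $a_i$ modulo $p$. Keep only the layers and the
edges between consecutive layers. In the resulting graph, every path from the
first to the last layer has at least $m$ vertices. Conversely, if the component
contains a path with $m$ vertices, then by Lemma~\ref{lem:hash} some choice of
$p,a_1,\ldots,a_m$ makes it such a path.

For $m=L,L-1,\ldots,1$ we try all choices of $p,a_1,\ldots,a_m$, and all pairs of
vertices in the first and last layer, until we find a connected pair. If this
happens for $m=L$, there is a path with $L$ vertices. Otherwise we output a path
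between the pair in the layered graph. It has at least $m$ vertices, and the
component has no path with $m+1$ vertices. Only the component of $v$ has entered
the computation.
\proofend

The link between weak reachability and long paths used in the next proof is
familiar from the theory of low tree-depth colorings \cite{zhu09}.

\begin{Lemma}\label{lem:col}
Let $r\ge1$ and $t\ge2(r+1)$ be parameters, and let $L:=2^{4t}$. Given $G\in D$,
we can compute in logarithmic space a coloring with at most $2n^{1/t}$ colors in
which every path with $L$ vertices receives more than $r+1$ colors.
\end{Lemma}

\proof
Let $s:=4t$. For the analysis, fix an order with $|\WR_L(v)|\le n^{1/s}$ for all
$v$, as given by Theorem~\ref{thm:nd}(1). Call a set of $s$ vertices
\emph{critical} if it is contained in some $\WR_L(v)$. There are at most $n^2$
critical sets.

Every path $P_1$ with $L=2^s$ vertices contains a critical set. To see this, let
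$u_i$ be the highest vertex of $P_i$, and let $P_{i+1}$ be a largest component of
$P_i-u_i$. Then $P_i$ has at least $2^{s+1-i}$ vertices. So $u_1,\ldots,u_s$ are
defined and distinct, and they all belong to $\WR_L(u_s)$.

Let $b:=\lceil(\log n)/t\rceil$. We apply Theorem~\ref{thm:aghp} with
$M:=nb\le n^2$ and $m:=6\lceil\log n\rceil$, and we color the vertex $v$ with the
$v$th block of $b$ bits. A fixed critical set has at most
\[
2^{b(r+1)}(r+1)^s\le2^{r+1}(r+1)^s\,n^{1/2}
\]
colorings that use at most $r+1$ colors. Each has probability at most
$2^{-sb}+n^{-4}\le2n^{-4}$. Hence the expected number of critical sets with at
most $r+1$ colors is at most $2^{r+2}(r+1)^sn^{-3/2}$. For large $n$ this is less
than $1$, so some pair $(\alpha,\beta)$ gives a coloring as required.

We take the first such pair. To test a pair, we apply Lemma~\ref{lem:long} to
every union of at most $r+1$ color classes. The pair and the list of colors both
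have $O(\log n)$ bits.
\proofend

\section{Orders and distances}\label{sec:ord}
The purpose of this section is to make Theorem~\ref{thm:nd}(1) constructive. We
first assign to each vertex a small set of hubs.

\begin{Lemma}\label{lem:hub}
Let $r,k\ge1$ be parameters. Given $G\in D$, we can compute in logarithmic space
sets $\Hub(v)$ of at most $n^{1/k}$ vertices such that every path $P$ of length
at most $r$ contains a vertex that belongs to $\Hub(v)$ for all $v\in P$.
\end{Lemma}

\proof
Apply Lemma~\ref{lem:col} with $t:=2k(r+1)$. Let $\mathcal Q$ be the family of
all sets obtained by intersecting a union of at most $r+1$ color classes with at
most $L$ many $(L+r+1)$-filters. For $Q\in\mathcal Q$, the graph $G[Q]$ has no
path with $L$ vertices. We let $\Hub(v)$ be the set of all vertices on the paths
$\lambda(G[Q],v)$, where $v\in Q\in\mathcal Q$.

The members of $\mathcal Q$ have at most
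$(2n^{1/t})^{r+1}(\log n)^g=2^{r+1}n^{1/(2k)}(\log n)^g$ descriptions, with $g$
computable from the parameters. Thus $|\Hub(v)|\le n^{1/k}$ for large $n$. We
decide membership in $\Hub(v)$ by running through the descriptions.

Now let $P$ be a path of length at most $r$, and let $Q_0$ be the union of the
color classes that meet $P$. Suppose that $Q_i\supseteq P$ has been defined. The
path $\lambda_i:=\lambda(G[Q_i],v)$ is the same for all $v\in P$. If it meets
$P$, we are done. Otherwise we obtain $Q_{i+1}$ by intersecting $Q_i$ with a
filter that contains $P$ and is disjoint from $\lambda_i$. Any two longest paths
in a connected graph have a common vertex. Therefore $\lambda_{i+1}$ is shorter
than $\lambda_i$, and the process ends after fewer than $L$ steps.
\proofend

The hubs need not be compatible with any order. We obtain an order by ranking
the vertices according to a damped count of the walks that end in them, as in
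the centrality index of Katz \cite{katz53}. Such walks can be enumerated in small
space because every vertex has few hubs.

\begin{Theorem}\label{thm:order}
Let $r,k\ge1$ be parameters. Given $G\in D$, we can compute in logarithmic space
a linear order $\prec$ and sets $W(v)$ such that for all vertices $v$,
\[
\WR_r(v)\subseteq W(v)\qquad\text{and}\qquad|W(v)|\le n^{1/k}.
\]
\end{Theorem}

\proof
Let $\Delta:=\lceil n^{1/(4k)}\rceil$. Lemma~\ref{lem:hub} provides hub sets of
size at most $\Delta$. Let $T$ be least with $\Delta^T\ge n$. Let $m_j(u)$ be the
number of sequences $v_0,\ldots,v_j$ with $v_j=u$ and $v_{i+1}\in\Hub(v_i)$ for
all $i<j$. Note that $m_0(u)=1$ and $m_j(u)\le n\Delta^j$. We put
\[
w(u):=\sum_{j=0}^T\Delta^{-2j}\,m_j(u).
\]
A sequence with $j\le T$ is determined by $v_0$ and by the positions of the
$v_{i+1}$ in the sets $\Hub(v_i)$. These positions form a number below
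$\Delta^T\le n^2$, and we can follow them while keeping only the current vertex.
So the integer $\Delta^{2T}w(u)\le2n^5$ is computable in logarithmic space.

Since $\Delta^{-2(T+1)}m_{T+1}(z)\le1$, every vertex $z$ satisfies
\begin{equation}\label{eq:katz}
\sum_{u:\,z\in\Hub(u)}w(u)
=\sum_{j=0}^T\Delta^{-2j}m_{j+1}(z)
=\Delta^2\big(w(z)-1+\Delta^{-2(T+1)}m_{T+1}(z)\big)
\le\Delta^2w(z).
\end{equation}
We order the vertices by increasing $w$, breaking ties by their numbers, and let
\[
W(v):=\{u\mid\text{there is a }z\in\Hub(v)\cap\Hub(u)\text{ with }w(z)\le w(u)\}.
\]
By \eqref{eq:katz}, each $z\in\Hub(v)$ accounts for at most $\Delta^2$ vertices
$u$. Hence $|W(v)|\le\Delta^3\le n^{1/k}$ for large $n$. If $u\in\WR_r(v)$, apply
Lemma~\ref{lem:hub} to a path witnessing this. We get a common hub $z$ of $v$ and
$u$ on the path. As $u$ is highest on the path, $w(z)\le w(u)$, and thus
$u\in W(v)$.
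\proofend

\subsection{Chains}
Fix $\prec$ and $W$ as in Theorem~\ref{thm:order}. For $u\in W(v)$, the
\emph{link} from $v$ to $u$ is the position of $u$ in the numerically sorted list
of $W(v)$. It has at most $1+(\log n)/k$ bits. A \emph{chain} is a sequence
$v_1,\ldots,v_m$ with $v_i\in W(v_{i+1})$ for all $i<m$. We store it as the vertex
$v_m$ together with $m-1$ links. For $m\le k$ this takes $O(\log n)$ bits. (For
graphs of bounded degree, a similar representation relative to one vertex is used
in \cite{fg03}.)

With $O(\log n)$ bits of scratch space we can read any entry of a chain, append an
entry, or remove the last one. We can also execute a loop over vertices $u$ with
$v_m\in W(u)$, appending $u$ while the body of the loop runs. \emph{Such a loop
needs no counter of its own.} When the body has finished, $u$ is again the last
entry, and from it we recover $v_m$ and the next value of $u$.

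\begin{Lemma}\label{lem:dist}
Let $k\ge r$. Given a membership test for a set $U$ of vertices, vertices
$x,y\in U$, and $d\le r$, we can decide in logarithmic space whether
$d^{G[U]}(x,y)\le d$. If so, we can output a shortest path from $x$ to $y$ in
$G[U]$ that is determined by $x,y$, and $U$.
\end{Lemma}

\proof
For $x,y\in U$ with $x\prec y$, let $\Low(x,y,d)$ state that $G[U]$ has a walk of
length at most $d$ from $x$ to $y$ whose inner vertices are all lower than $x$.
This implies $y\in W(x)$. By shortening the walk to a path and taking its highest
inner vertex, we see that for $d\ge1$ the statement $\Low(x,y,d)$ is equivalent to
the following. Either $x$ and $y$ are adjacent, or there are a $z\in U$ with
$z\prec x$ and $x,y\in W(z)$, and $d_1,d_2\ge1$ with $d_1+d_2=d$, such that
$\Low(z,x,d_1)$ and $\Low(z,y,d_2)$ hold.

We evaluate this recursion keeping the first arguments of the active calls on a
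chain. The second argument of a call is stored as a link from the first, and $z$
is found by a loop as described above. The depth is at most $r$, and each call
stores $O(1)$ links and $O(\log r)$ further bits. So $\Low$ is decidable in
logarithmic space.

Next, consider a path of length at most $d$ from $x$ to $y$. Walk from each end to
the highest vertex, and mark each vertex that is higher than all vertices before
it on that walk. The marked vertices lie in $W(x)\cup W(y)$, and the subpath
between two consecutive ones is a witness for $\Low$. Thus it suffices to try all
sequences of at most $d+1$ vertices of $W(x)\cup W(y)$, stored as links, and all
ways of distributing the length $d$ among their consecutive pairs.

To output a path, we start at $x$ and repeatedly move to the neighbor in $U$ with
the least number among those closer to $y$.
\proofend

\section{Local and global types}\label{sec:types}
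In this section, $H$ is an arbitrary colored graph, possibly empty. We fix
$q\ge1$ and let
\[
r_j:=(2\cdot25^q)^j\qquad(0\le j\le q).
\]
For a tuple $\bar a=(a_1,\ldots,a_m)$, let $\at_d(\bar a)$ record the colors of
the entries, which pairs of entries have distance at most $d$, and the distances
of these pairs. For $m+j\le q$ we define the \emph{local type} $\ltp_j(\bar a)$
and the \emph{type} $\tp_j(\bar a)$. Both equal $\at_1(\bar a)$ if $j=0$. For
$j\ge1$,
\[
\ltp_j(\bar a):=\big(\at_{r_j}(\bar a),L_1,\ldots,L_m\big),\qquad
\tp_j(\bar a):=\big(\at_{r_j}(\bar a),T_1,\ldots,T_m,T\big),
\]
where
\begin{align*}
L_i&:=\{\ltp_{j-1}(\bar ab)\mid b\in B^H_{r_j/2}(a_i)\},\\
T_i&:=\{\tp_{j-1}(\bar ab)\mid b\in B^H_{r_j/2}(a_i)\},&
T&:=\{\tp_{j-1}(\bar ab)\mid b\text{ a vertex of }H\}.
\end{align*}
All of these belong to a finite set that can be computed from $q$ and the number
of colors. We say that some data \emph{determine} other data if the latter can be
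computed from the former without access to the graph. The empty tuple is denoted
by $\emptyset$. Its local types do not depend on $H$.

\begin{Lemma}\label{lem:basic}
\begin{enumerate}
\item $\tp_j(\bar a)$ determines $\ltp_j(\bar a)$, and $\tp_q(\emptyset)$
determines the truth value of every sentence of quantifier rank at most $q$.
\item $\ltp_j(\bar a)$ determines $\ltp_j(\bar a')$ whenever $\bar a'$ arises from
$\bar a$ by omitting or permuting entries. For $j\ge1$, $\ltp_j(\bar a)$
determines $\ltp_{j-1}(\bar a)$, and $\tp_j(\bar a)$ determines
$\tp_{j-1}(\bar a)$.
\item If every entry of $\bar a$ has distance greater than $r_j$ from every entry
of $\bar b$, then $\ltp_j(\bar a)$ and $\ltp_j(\bar b)$ determine
$\ltp_j(\bar a\bar b)$.
\item If $X$ contains $B^H_{r_j}(a_i)$ for all $i$, then $\ltp_j(\bar a)$ is the
same in $H$ and in $H[X]$.
\end{enumerate}
\end{Lemma}

\proof
All statements follow by induction on $j$, and (1) is immediate. For lowering the
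index in (2), note that $\ltp_{j-1}(\bar ab)$ and $\tp_{j-1}(\bar ab)$ both show
whether $b\in B^H_{r_{j-1}/2}(a_i)$. For (3), let $c$ be within distance $r_j/2$
of an entry of $\bar a$. Then $\bar ac$ has distance greater than
$r_j/2\ge r_{j-1}$ from $\bar b$, so $\ltp_{j-1}(\bar ac)$ and
$\ltp_{j-1}(\bar b)$ determine $\ltp_{j-1}(\bar a\bar bc)$. The same holds with
$\bar a$ and $\bar b$ exchanged. For (4), all paths of length at most $r_j$ that
start in $a_i$ lie in $X$, and $B^H_{r_{j-1}}(b)\subseteq X$ for all
$b\in B^H_{r_j/2}(a_i)$.
\proofend

We now describe the information that separates types from local types. It plays
the role of the scatter sentences in \cite{dt25}.

\begin{Definition}
Let $j<q$. A \emph{$j$-sketch} of a set $Y$ of vertices of $H$ is one of the
following.
\begin{itemize}
\item The symbol $\infty$, provided that $Y$ cannot be covered by $q$ or fewer
balls of radius $r_j$.
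\item A pair $(\rho,h)$ of integers with $r_j\le\rho\le r_{j+1}/4$ and
$0\le h\le q$, provided that $Y$ is the union of $h$ non-empty sets, called
\emph{clumps}, such that vertices in the same clump have distance at most $\rho$
and vertices in different clumps have distance greater than $5\rho$.
\end{itemize}
A \emph{summary} of $H$ specifies, for every $j<q$ and every possible value $\tau$
of $\ltp_j$ on single vertices, a $j$-sketch of $\{b\mid\ltp_j(b)=\tau\}$.
\end{Definition}

\begin{Lemma}\label{lem:global}
A summary of $H$ and $\ltp_j(\bar a)$ determine $\tp_j(\bar a)$.
\end{Lemma}

\proof
This is trivial for $j=0$. Let $j\ge1$ and $d:=r_{j-1}$. By induction, the sets
$L_i$ yield the sets $T_i$. Call $b$ \emph{far} if its distance from all entries
of $\bar a$ exceeds $d$. The set $T$ consists of the members of the $T_i$ and the
types $\tp_{j-1}(\bar ab)$ with $b$ far. By Lemma~\ref{lem:basic}(2,3) and
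induction, the latter are determined by the data at hand and $\ltp_{j-1}(b)$. So
we only have to decide, for each $\tau$, whether
$Y:=\{b\mid\ltp_{j-1}(b)=\tau\}$ contains a far vertex.

If the sketch of $Y$ is $\infty$, it does. Suppose the sketch is $(\rho,h)$. Say
that $a_i$ \emph{touches} a clump if it is within distance $d$ of a vertex of that
clump. Each $a_i$ touches at most one clump, and $L_i$ shows whether it touches
one. Two entries touching the same clump have distance at most
$\rho+2d\le3\rho$. Two entries touching different clumps have distance greater
than $5\rho-2d\ge3\rho$. Since $3\rho\le r_j$, we can read off the number of
touched clumps from $\at_{r_j}(\bar a)$. If it is less than $h$, then $Y$ contains
a far vertex. Otherwise every vertex of $Y$ is within distance
$d+\rho\le r_j/2$ of an entry of $\bar a$, and the sets $L_i$ show whether one of
them is far.
\proofend

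The last lemma of this section removes vertices, in the manner of
\cite{fg01,gks17}. For a tuple $\bar s$ of distinct vertices, let
$H\ominus\bar s$ be obtained from $H$ by deleting these vertices and adding, for
each entry $s_h$ and each $d\le r_q$, a color for the remaining vertices $v$ with
$d^H(v,s_h)=d$.

\begin{Lemma}\label{lem:remove}
Let $H':=H\ominus\bar s$, and let $\bar a'$ consist of the entries of $\bar a$ that
do not occur in $\bar s$. Then $\tp^H_j(\bar a)$ is determined by
$\tp^{H'}_j(\bar a')$, by $\at^H_{r_q}(\bar s)$, and by the list of the equalities
$a_i=s_h$ that hold.
\end{Lemma}

\proof
For all vertices $u,v$ of $H$,
\begin{equation}\label{eq:via}
d^H(u,v)=\min\Big\{d^{H'}(u,v),\ \min_h\big(d^H(u,s_h)+d^H(s_h,v)\big)\Big\},
\end{equation}
where the first term is omitted if $u$ or $v$ occurs in $\bar s$. Up to the bound
$r_q$, the second term can be read from the new colors and from
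$\at^H_{r_q}(\bar s)$. This gives $\at^H_{r_j}(\bar a)$ and settles the case $j=0$.

Let $j\ge1$. By induction, we obtain $\tp^H_{j-1}(\bar ab)$ from
$\tp^{H'}_{j-1}(\bar a'b)$ if $b$ is a vertex of $H'$, and from
$\tp^{H'}_{j-1}(\bar a')$ if $b$ occurs in $\bar s$. This gives $T$. By
\eqref{eq:via}, a vertex $b$ lies in $B^H_{r_j/2}(a_i)$ if, and only if, it lies in
$B^{H'}_{r_j/2}(a_i)$ or the second term for $a_i,b$ is at most $r_j/2$. The
vertices of the first kind are accounted for by the set belonging to $a_i$ in
$\tp^{H'}_j(\bar a')$. Those of the second kind are recognized, while we compute
$T$, by their colors or their positions in $\bar s$. This gives $T_i$.
\proofend

\section{\FO-model-checking on nowhere dense classes}\label{sec:main}
We are ready for the main result.

\begin{Theorem}\label{thm:main}
There is a constant $c$ with the following property. For every effectively
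nowhere dense class $D$ there are a computable function $f$ and an algorithm that,
given $\mathcal A\in\STR[D]$ and a first-order sentence $\varphi$, decides whether
$\mathcal A\models\varphi$ in space
\[
f(\|\varphi\|)+c\cdot\log\|\mathcal A\|.
\]
\end{Theorem}

We first treat a colored graph $G$ whose underlying graph is in $D$, disregarding
the colors that do not occur in $\varphi$. Let $q\ge1$ bound the quantifier rank
of $\varphi$, and let $r:=r_q$. Take $s$ from Theorem~\ref{thm:nd}(2) for the
radius $2r$, and $\ell$ for the radius $2r$ and $m=2s+2$. Let
\[
K:=\ell^2(2r+1),\qquad k:=2r+\ell q.
\]
We use the order $\prec$ and the sets $W(v)$ of Theorem~\ref{thm:order} for the
radius $2r$ and this $k$. In particular, Lemma~\ref{lem:dist} applies to distances
up to $2r$. All of these numbers are computable from $\varphi$.

\subsection{Positions}
We define certain sequences $\pi$ of at most $\ell$ vertices, called
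\emph{positions}. Each comes with a set $Z_\pi$ of removed vertices and a colored
graph $H_\pi$. The underlying graph of $H_\pi$ is $G[A_\pi]$, for a set $A_\pi$
disjoint from $Z_\pi$. The empty sequence is a position, with
$Z_\emptyset:=\emptyset$ and $H_\emptyset:=G$.

Let $\pi=c_1\ldots c_i$ be a position with $i<\ell$, and write $\pi_h$ for its
prefix of length $h$. For every $c\in A_\pi$, the sequence $\pi c$ is a position.
We let
\begin{equation}\label{eq:X}
X_{\pi c}:=\big\{v\in A_\pi\;\big|\;v\text{ has distance at most }2r\text{ from }c
\text{ in }G[\{u\mid u\preceq c\}\setminus Z_\pi]\big\}.
\end{equation}
For $1\le h\le i$ we have $c\in A_\pi\subseteq X_{\pi_h}$. So there is a path of
length at most $2r$ from $c$ to $c_h$ that avoids $Z_{\pi_{h-1}}$. Inductively,
$|Z_{\pi_{h-1}}|\le(h-1)^2(2r+1)$. Hence by Lemma~\ref{lem:hash} there is a
$K$-filter that is disjoint from $Z_{\pi_{h-1}}$ and contains a path of length at
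most $2r$ from $c$ to $c_h$. Let $F(\pi c,h)$ be the first such filter, and let
$P(\pi c,h)$ be the path from $c$ to $c_h$ that Lemma~\ref{lem:dist} produces
inside it. We put
\[
Z_{\pi c}:=Z_\pi\cup\{c\}\cup\bigcup_{h=1}^iP(\pi c,h),\qquad
A_{\pi c}:=X_{\pi c}\setminus Z_{\pi c},\qquad
H_{\pi c}:=H_\pi[X_{\pi c}]\ominus\bar s_{\pi c},
\]
where $\bar s_{\pi c}$ lists $X_{\pi c}\cap Z_{\pi c}$ in numerical order. This
tuple has at most $K$ entries. So the number of colors of $H_\pi$, and with it the
size of types and summaries, is computably bounded in terms of $\varphi$.

The next lemma is the argument of \cite{gks17} for the splitter game.

\begin{Lemma}\label{lem:depth}
Every position is a chain of length less than $\ell$.
\end{Lemma}

\proof
By \eqref{eq:X}, we have $c\in\WR_{2r}(v)\subseteq W(v)$ for all $v\in X_{\pi c}$.
Thus positions are chains.

Suppose $\pi=c_1\ldots c_\ell$ is a position. Its entries are distinct. By the
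choice of $\ell$, there are a set $S$ of at most $s$ vertices and indices
$i_1<\cdots<i_{2s+2}$ such that the vertices $c_{i_j}$ lie outside $S$ and have
pairwise distance greater than $2r$ in $G-S$. For $1\le j\le s+1$, the path
$P(\pi_{i_{2j}},i_{2j-1})$ joins $c_{i_{2j}}$ to $c_{i_{2j-1}}$. It is contained in
the set of removed vertices of $\pi_{i_{2j}}$, and it avoids that of
$\pi_{i_{2j-1}-1}$. Hence these $s+1$ paths are pairwise disjoint. One of them
misses $S$, which is a contradiction.
\proofend

We \emph{store} a position as a chain, together with the filters of all its
prefixes. As $\ell\le k$, this takes $O(\log n)$ bits for large $n$. The filters
are there to make the decoding non-recursive: a path $P(\pi c,h)$ can be recomputed
from its ends and its filter, without knowing which vertices had been removed
before.

\begin{Lemma}\label{lem:flat}
Given a stored position, the following can be done in logarithmic space for each of
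its prefixes $\pi$:
\begin{enumerate}
\item deciding membership in $Z_\pi$, $X_\pi$, and $A_\pi$;
\item computing distances up to $r$ in $G[X_\pi]$ and $H_\pi$, the entries of
$\bar s_\pi$, and the colors of a vertex in $H_\pi$;
\item computing the filters $F(\pi c,h)$ for a given $c\in A_\pi$.
\end{enumerate}
\end{Lemma}

\proof
To decide $v\in Z_\pi$, compare $v$ with the entries of $\pi$ and with the vertices
of the paths, recomputing one path at a time. This uses Lemma~\ref{lem:dist} with a
filter as the set $U$.

Let $\pi=c_1\ldots c_i$. Unfolding the definitions, $v\in X_\pi$ holds if, and only
if, for each $h\le i$ the vertex $v$ satisfies the distance condition in
\eqref{eq:X} for $\pi_{h-1}$ and $c_h$. (The condition for $h$ includes
$v\notin Z_{\pi_{h-1}}$.) These conditions can be tested one after another. Each uses
Lemma~\ref{lem:dist} with a set $U$ defined from $\prec$ and $Z_{\pi_{h-1}}$. This
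also gives $A_\pi$ and the entries of $\bar s_\pi$.

For distances we use Lemma~\ref{lem:dist} with $U=X_\pi$ or $U=A_\pi$. The colors of
$v$ in $H_\pi$ are its colors in $G$ and its distances, for $h\le i$, from the entries
of $\bar s_{\pi_h}$ in $G[X_{\pi_h}]$. Finally, (3) is an exhaustive search using (1).
At no point are more than three applications of Lemma~\ref{lem:dist} nested.
\proofend

\subsection{Sketches from streams}
The local types of the vertices of $H_\pi$ will be produced by a recursive procedure.
While it runs, its caller cannot afford to hold a vertex. We therefore compute sketches
in the following restricted way. A \emph{reader} for a set $Y$ may request any number
of passes over $Y$. In each pass, the elements of $Y$ are presented one by one, always
in the same order. The reader may use $O(\log n)$ bits of scratch space, but the scratch
space is erased whenever the reader waits for the next element. Only its \emph{memory}
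is preserved.

\begin{Lemma}\label{lem:reader}
Let $\pi$ be a prefix of the stored position, $Y\subseteq A_\pi$, and $j<q$. A reader for
$Y$ can compute a $j$-sketch of $Y$ in $H_\pi$ with a memory of
$O\big(q\cdot((\log n)/k+\log q+\log\log n)\big)$ bits, plus a number of bits computable
from $q$.
\end{Lemma}

\proof
All distances in this proof refer to $H_\pi$. Let $d:=r_j$ and
$\Lambda:=\lfloor n^{1/k}\rfloor$. For $y\in Y$, let $\gamma(y)$ be the highest vertex
within distance $d$ of $y$, and let $C:=\gamma(Y)$. If $y$ is within distance $d$ of a
vertex $a$, then there is a walk of length at most $2d$ from $a$ through $y$ to
$\gamma(y)$ that stays within distance $d$ of $y$. So $\gamma(y)\in W(a)$. Consequently,
if $Y$ can be covered by $q$ balls of radius $d$, then $|C|\le q\Lambda$.

\medskip
\textit{Step 1: Short names.}
For each $(q\Lambda+1)$-modulus $p$, the reader counts the residues modulo $p$ that occur
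in $C$, using one pass per residue. If some count exceeds $q\Lambda$, it outputs $\infty$,
which is correct. Otherwise it keeps a modulus $p$ with maximal count. By
Lemma~\ref{lem:hash} we then have $|C|\le q\Lambda$, and the elements of $C$ are distinct
modulo $p$.

For each residue $a$ that occurs, let $y_a$ be the first element of the stream with
$\gamma(y_a)\equiv a\pmod p$. We call the $y_a$ \emph{representatives} and refer to them by
their residues. Every $y\in Y$ is within distance $2d$ of a representative, because
$\gamma(y)=\gamma(y_a)$ for some $a$.

\medskip
\textit{Step 2: Distances between representatives.}
Let $e\le r$. Considering the highest vertex of a shortest path, we see that $y_a$ and
$y_{a'}$ have distance at most $e$ if, and only if, there is a
$z\in W(y_a)\cap W(y_{a'})\cap A_\pi$ whose distances from $y_a$ and $y_{a'}$ add up to at
most $e$. The reader tries all pairs of links, one from $y_a$ and one from $y_{a'}$. In one
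pass it can find out whether such a link leads to a vertex of $A_\pi$, and if so, obtain the
distance to this vertex (if it is at most $r$) and any specified bit of its number. It
compares the two vertices bit by bit. So it can compare the distance with $e$ without ever
keeping a vertex in its memory.

\medskip
\textit{Step 3: Clumps.}
The reader searches for a $\sigma\in\{2d\cdot25^i\mid0\le i<q\}$ and representatives
$z_1,\ldots,z_h$, with $0\le h\le q$, such that
\begin{enumerate}
\item every representative is within distance $\sigma$ of some $z_i$, and
\item the $z_i$ have pairwise distance greater than $24\sigma$.
\end{enumerate}
Step 2 applies, since $24\sigma\le r_{j+1}\le r$. If the search succeeds, the reader outputs
$(4\sigma,h)$. This is a sketch: we have $d\le4\sigma\le r_{j+1}/4$, every vertex of $Y$ is
within distance $\sigma+2d\le2\sigma$ of some $z_i$, and the vertices of $Y$ within distance
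$2\sigma$ of $z_i$ form the $i$th clump.

If the search fails, the reader outputs $\infty$. To justify this, suppose $Y$ is covered by at
most $q$ balls of radius $d$. Choose one representative from each ball that contains one. Then
(1) holds with $\sigma=2d$. As long as (2) fails, discard one of two chosen vertices at distance
at most $24\sigma$ and replace $\sigma$ by $25\sigma$. This preserves (1) and happens at most
$q-1$ times. So the search would have succeeded.

The memory holds $O(q)$ moduli, residues, links, and counters, each of
$O(\log(q\Lambda\log n))$ bits, and a few numbers not exceeding $r$. The scratch space is used
for Lemma~\ref{lem:flat}, for following links, and for finding primes.
\proofend

\subsection{The algorithm}
\noindent\textit{Proof (of Theorem~\ref{thm:main}):}
We define two mutually recursive procedures. \textsc{Stream}$(\pi)$ outputs the pair
$(v,\ltp^{H_\pi}_{q-1}(v))$ exactly once for each $v\in A_\pi$. \textsc{Summary}$(\pi)$
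returns a summary of $H_\pi$.

\textsc{Summary}$(\pi)$ runs the reader of Lemma~\ref{lem:reader} for each $j<q$ and each
$\tau$ in turn. For every pass it calls \textsc{Stream}$(\pi)$ and presents to the reader
those $v$ with $\ltp_j^{H_\pi}(v)=\tau$. It recognizes them by Lemma~\ref{lem:basic}(2).

To describe \textsc{Stream}$(\pi)$, let $\ctr_\pi(v)$ be the highest vertex of
$B^{H_\pi}_r(v)$. Suppose that $\ctr_\pi(v)=c$. Every $u\in B^{H_\pi}_r(v)$ is joined to $c$
by a walk of length at most $2r$ inside this ball. Therefore
$B^{H_\pi}_r(v)\subseteq X_{\pi c}$, and by Lemma~\ref{lem:basic}(4) the local type of $v$ in
$H_\pi$ equals its local type in $H_\pi[X_{\pi c}]$. Let $\Sigma$ be a summary of
$H_{\pi c}$. There are two cases.
\begin{itemize}
\item[(a)] If $v$ occurs in $\bar s_{\pi c}$, then $\Sigma$ yields
$\tp_{q-1}^{H_{\pi c}}(\emptyset)$ by Lemma~\ref{lem:global}.
\item[(b)] Otherwise $v\in A_{\pi c}$. Then $\Sigma$ and $\ltp_{q-1}^{H_{\pi c}}(v)$ yield
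$\tp_{q-1}^{H_{\pi c}}(v)$ by the same lemma.
\end{itemize}
In both cases Lemmas~\ref{lem:remove} and \ref{lem:basic}(1) then give
$\ltp_{q-1}^{H_\pi}(v)$. The value $\at_r(\bar s_{\pi c})$ in $H_\pi[X_{\pi c}]$ that is needed
here is supplied by Lemma~\ref{lem:flat}. This leads to Algorithm~1.

\begin{figure}[ht]
\begin{center}
\fbox{\parbox{12cm}{\textsc{Stream}$(\pi)$
\begin{tabbing}
\hspace*{8mm}\=\hspace{6mm}\=\hspace{6mm}\=\kill
\textit{1}\>\textbf{for all} $c\in A_\pi$ \textbf{do}\\
\textit{2}\>\>extend the stored position to $\pi c$\\
\textit{3}\>\>$\Sigma:=\textsc{Summary}(\pi c)$\\
\textit{4}\>\>\textbf{for all} entries $v$ of $\bar s_{\pi c}$ with $\ctr_\pi(v)=c$ \textbf{do}\\
\textit{5}\>\>\>compute $\ltp^{H_\pi}_{q-1}(v)$ by (a) and output it with $v$\\
\textit{6}\>\>run $\textsc{Stream}(\pi c)$; whenever it outputs $(v,\tau)$ with $\ctr_\pi(v)=c$,\\
\textit{7}\>\>\>compute $\ltp^{H_\pi}_{q-1}(v)$ by (b) and output it with $v$\\
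\textit{8}\>\>restore the stored position to $\pi$
\end{tabbing}}}

\medskip
Algorithm 1
\end{center}
\end{figure}

By Lemma~\ref{lem:depth} the recursion is well-founded. Each $v\in A_\pi$ is output in the
round with $c=\ctr_\pi(v)$ and in no other. Thus both procedures are correct, by downward
induction on the length of $\pi$. We decide whether $G\models\varphi$ by calling
\textsc{Summary}$(\emptyset)$ and applying Lemmas~\ref{lem:global} and \ref{lem:basic}(1).

\medskip
Let us bound the space, assuming that $n$ is large. Only the position of the innermost call is
stored, since the positions of all other active calls are its prefixes. This takes $O(\log n)$
bits. For each prefix, at most one call of each procedure is active.

A call of \textsc{Stream} keeps $\Sigma$ and an index into $\bar s_{\pi c}$. The loop in Line~1
needs no counter, because $c$ is an entry of the stored chain. A call of \textsc{Summary} keeps
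$j$, $\tau$, the sketches found so far, and the memory of one reader. Since $k\ge\ell q$, the
memories of all readers together take
\[
\ell\cdot O\big(q\cdot((\log n)/k+\log q+\log\log n)\big)=O(\log n)
\]
bits. The remaining data of the active calls are computably bounded in terms of $\varphi$.

An output of Line~5 is handed up through the active calls of \textsc{Stream}, by Lines~6 and~7,
until it is discarded or reaches a call of \textsc{Summary}. On this way only the procedures of
Lemma~\ref{lem:flat}, computations on types, and one step of a reader are executed. None of them
calls \textsc{Stream} or \textsc{Summary}. Then control returns to Line~4. Hence one register for
$v$ and one scratch area of $O(\log n)$ bits serve all calls.

Altogether we use space $O(\log n)$ if $n$ is large. Computing the parameters, and evaluating
$\varphi$ by brute force if $n$ is not large, takes space computably bounded in terms of
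$\|\varphi\|$. This proves the theorem for colored graphs.

\medskip
For an arbitrary $\mathcal A\in\STR[D]$ we use the incidence encoding from \cite{fg01}. The
vertices of the colored graph $G$ include the elements of $\mathcal A$, which get a color of their
own. For each relation symbol $R$ in $\varphi$ and each $\bar a\in R^{\mathcal A}$, we add a vertex
of color $R$. We join it to each element $a$ occurring in $\bar a$ by a new path of length $2$,
whose middle vertex gets a color $P_i$ for every $i$ with $a_i=a$. In $\varphi$ we relativize the
quantifiers to the elements and replace each atom $Rx_1\ldots x_m$ by
\[
\exists z\Big(Rz\wedge\bigwedge_{i=1}^m\exists u\,(P_iu\wedge Ex_iu\wedge Euz)\Big).
\]
This preserves the answer, and $G$ can be computed in space $O(\log\|\mathcal A\|)$ plus an amount
depending on $\varphi$.

It remains to see that the graphs arising in this way, for all vocabularies, form an effectively
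nowhere dense class. Let $t$ be the function witnessing this property for $D$. The entries of a
tuple form a clique in the Gaifman graph, so all new vertices have degree at most $\max\{2,t(1)\}$.
Suppose $G$ contains a subdivision of a complete graph on $t(1)+t(d)+4$ vertices with paths of
length at most $d$. Then its branch vertices are elements of $\mathcal A$. Replacing each passage
through new vertices by an edge gives such a subdivision in the Gaifman graph, which is impossible.
\proofend

Following \cite{fg01}, a parameterized problem is \emph{slicewise \FO-definable} if from each
parameter value one can compute a first-order sentence defining the corresponding positive
instances. Examples are the dominating set problem and the subgraph and induced subgraph isomorphism
problems.

\begin{Corollary}
On every effectively nowhere dense class, and in particular on every class with an excluded minor,
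all slicewise \FO-definable problems can be solved in parameterized logarithmic space.
\end{Corollary}

We also obtain the extension of the parallel algorithm of \cite{pst18}.

\begin{Corollary}
For every effectively nowhere dense class $D$, the problem $\MC(\FO)|_{\STR[D]}$ is decided by
unbounded fan-in circuits of size $g(\|\varphi\|)\cdot\|\mathcal A\|^{O(1)}$ and depth
$g(\|\varphi\|)+O(\log\|\mathcal A\|)$, for a computable function $g$.
\end{Corollary}

\proof
The algorithm of Theorem~\ref{thm:main} has $2^{O(f(\|\varphi\|))}\cdot\|\mathcal A\|^{O(1)}$
configurations. The circuit computes reachability between them by repeated squaring of the
transition matrix.
\proofend

\begin{Remark}
If $D$ is nowhere dense, but not effectively so, the proof still gives for each $\varphi$ an
algorithm using space $f(\|\varphi\|)+c\log\|\mathcal A\|$, with the same $c$ and a possibly
non-computable $f$. If $D$ is closed under subgraphs and not nowhere dense, then first-order model
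checking on $D$ is $\textup{AW}[*]$-hard \cite{dkt13,kre11}. So on classes closed under subgraphs,
assuming $\textup{FPT}\ne\textup{AW}[*]$ and leaving effectiveness aside, parameterized logarithmic
space and fixed-parameter tractability have the same boundary.

Our algorithm does not achieve the almost linear running time of \cite{gks17}. We also do not know
whether Theorem~\ref{thm:main} extends to the monadically dependent classes of \cite{dmt26}.
\end{Remark}

\end{document}
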